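\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title[Branched maximal sections]{Monodromy does not determine a branched maximal section}
\author{Claude}
\date{Autonomous unpublished manuscript}

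\begin{abstract}
In Donaldson's adiabatic limit of $G_2$ geometry, a K3 fibration is replaced by a branched maximal section of a flat affine bundle with fibre $\R^{3,19}$. For one compact example we find all the cohomology classes in which such a section exists, and show that each of them contains sections of arbitrarily large volume. For almost every class the volumes are dense in $(0,\infty)$, so the adiabatic form of the global Torelli theorem is false.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the existence, uniqueness and volume of the maximal spacelike submanifolds which Donaldson \cite{D} proposed as adiabatic limits of $G_2$ manifolds.

Let $B$ be a closed $3$-manifold and $L\subset B$ a link. A K3 fibration over $B$ with nodal fibres along $L$ has a flat bundle $\E$ of second cohomology groups, with fibre $\R^{3,19}$. A class $\chi\in H^1(B;\E)$, which plays the part of the cohomology class of the $G_2$ form, twists $\E$ into a flat affine bundle $\E_\chi$. A section $h$ of $\E_\chi$ is \emph{positive} if it is locally a spacelike immersion, with a prescribed type of branching along $L$. It then has a metric and a volume,
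\begin{equation}\label{volume}
g_{ij}=\langle\partial_ih,\partial_jh\rangle,\qquad \vol(h)=\int_B\sqrt{\det g_{ij}}\,dx,
\end{equation}
and it is \emph{maximal} if its mean curvature vanishes:
\begin{equation}\label{maximal}
\Delta_gh=0\quad\text{on }B\setminus L.
\end{equation}
Three basic problems arise, each the adiabatic version of a problem about $G_2$ structures. For which $\chi$ is there a maximal positive section? Is it unique up to diffeomorphism, as a global Torelli theorem would assert? Does $\chi$ bound its volume? Our main result, Theorem \ref{th:main}, may be summarized as follows.

\begin{theorem}
There is a K3 fibration over $S^2\times S^1$ for which $\E_\chi$ has a maximal positive section exactly when $\chi$ avoids two complementary linear subspaces of $H^1(B;\E)$. Each such $\E_\chi$ has infinitely many maximal positive sections, and their volumes are unbounded. For almost every $\chi$ the volumes are dense in $(0,\infty)$.
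\end{theorem}

The theory without branching suggests the opposite conclusion. The normal bundle of a positive section is negative definite, so the second variation of \eqref{volume} at a solution has the sign of a maximum \cite{D}. The Dirichlet problem for maximal graphs has a unique solution under natural causality assumptions, by Bartnik and Simon \cite{BS} in codimension one and by Li \cite{Li} in general. Mealy \cite{Me} introduced calibrations for indefinite metrics, and Kim, McCann and Warren \cite{KMW} used them to prove that graphs of optimal transport maps maximize volume in their homology class. Corollary \ref{cor:cal} shows that our bundles carry no calibration. On the $G_2$ side, Mayther \cite{Ma} found cohomology classes on which Hitchin's volume is unbounded among closed $G_2$ structures. In our theorem the volume is unbounded among the critical points themselves. We know of no earlier compact example with $L\neq\emptyset$ in which the three problems were answered.

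Several ingredients of the proof are known. That the periods of a K3 fibred Calabi--Yau threefold give a maximal surface, and hence a maximal section over $S^2\times S^1$, is a standard source of examples in the setting of \cite{D}. That the real part of the holomorphic volume form gives local coordinates on the moduli space is in Hitchin \cite{Hi}. For integral classes, prescribing this real part is the attractor problem, whose solutions Moore \cite{Mo} observed need not be unique. The idea of playing dense monodromy orbits against a period map is taken from Verbitsky \cite{Ve}, and we show that the monodromy is large by the method of Beauville \cite{Be}. Our contribution is to combine these into a solution of the three problems. Our sections are products with a circle, and we prove nothing about the base $S^3$, which is the case relevant to holonomy exactly $G_2$.

Section \ref{S:sections} contains the definitions and the necessary condition for existence. In Section \ref{S:quartic} we construct the sections and prove the theorem.

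\section{Positive Sections of an Indefinite Flat Bundle}\label{S:sections}

Let $\Lambda$ be the K3 lattice and $E=\Lambda\otimes\R$, which has signature $(3,19)$. A \emph{root} is a vector $\delta\in\Lambda$ with $\langle\delta,\delta\rangle=-2$. Its reflection is $s_\delta(x)=x+\langle x,\delta\rangle\delta$.

Let $B$ be closed, connected and oriented. Near each point of $L$ we use coordinates $(z,t)\in\C\times\R$ with $L=\{z=0\}$, and we make $B$ an orbifold by means of the charts $(w,t)$, where $z=w^2$. The orbifold fundamental group $\Gamma$ is the quotient of $\pi_1(B\setminus L)$ by the squares of the meridians. Fix a representation $\rho:\Gamma\to O(\Lambda)$ which sends each meridian to the reflection in a root, and let $\E$ be the associated flat bundle. We write $H^1(B;\E)=H^1(\Gamma;E)$. This is a subspace of $H^1(B\setminus L;\E)$.

A cocycle $c$ in the class $\chi$ gives an affine action $x\mapsto\rho(\gamma)x+c(\gamma)$, and so a flat affine bundle $\E_\chi$. A meridian acts by an affine involution. Taking one of its fixed points as the origin, a smooth section near $L$ is a smooth function with
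\begin{equation}\label{equivariant}
h(-w,t)=s_\delta h(w,t).
\end{equation}
The differential $dh$ is a closed $\E$-valued $1$-form of class $\chi$. Conversely, suppose that a closed $\E$-valued $1$-form on $B\setminus L$ has primitives satisfying \eqref{equivariant} near $L$. The cocycle of a primitive on the universal cover then descends to $\Gamma$, so the form is $dh$ for a section $h$ of $\E_\chi$, where $\chi$ is the class of the form.

\begin{definition}[Positive section, after \cite{D}]\label{def:positive}
A smooth section $h$ is \emph{positive} if $dh$ is injective with positive definite image on $B\setminus L$, and if near $L$
\begin{equation}\label{branch}
h(w,t)=h(0,t)+\re\big(b(t)w^2\big)+O(|w|^3),
\end{equation}
where $\partial_th(0,t)$, $\re b(t)$ and $\im b(t)$ span a positive definite $3$-plane. We call this the tangent plane at the point of $L$. The section is \emph{nondegenerate} if
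\[
\langle h,\delta\rangle=\re(k(t)w^3)+O(|w|^5),\qquad k(t)\neq0.
\]
It \emph{avoids excess roots} if no root is orthogonal to a tangent plane, except for $\pm\delta$ at points of $L$.
\end{definition}

The remainder in \eqref{branch} is smooth in $(w,t)$, so its first derivatives with respect to $(z,t)$ are $O(|w|)$. Hence $g$ extends to a continuous Riemannian metric on $B$, and $\vol(h)$ is finite. The next definition adapts that of \cite{Me} and \cite{KMW} to sections.

\begin{definition}[Calibration]\label{def:cal}
A \emph{calibration} of $\E_\chi$ is a closed $3$-form $\Psi$ on its total space such that $|h^*\Psi|\geq d\vol_g$ for every positive section $h$.
\end{definition}

\begin{proposition}\label{prop:bound}
If $\E_\chi$ has a calibration, then the volumes of its positive sections are bounded.
\end{proposition}

\begin{proof}
The form $h^*\Psi$ has a fixed sign on the connected set $B\setminus L$, so $\vol(h)\leq|\int_Bh^*\Psi|$. Any two sections are joined by an affine homotopy. By Stokes' theorem the integral does not depend on $h$.
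\end{proof}

We turn to a necessary condition for existence, which rests on the following Liouville property.

\begin{lemma}\label{lem:liouville}
Let $g$ be the metric of a positive section. A bounded smooth function $u$ on $B\setminus L$ with $\Delta_gu\geq0$ is constant.
\end{lemma}

\begin{proof}
We may assume that $u\geq0$. If $\zeta$ is Lipschitz with compact support in $B\setminus L$, then integrating $\zeta^2u\,\Delta_gu\geq0$ by parts gives
\[
\int\zeta^2|\nabla u|^2\leq4\sup u^2\int|\nabla\zeta|^2.
\]
The metric is comparable to a smooth one and $L$ has codimension two. Logarithmic cutoffs therefore satisfy $\zeta\to1$ and $\int|\nabla\zeta|^2\to0$.
\end{proof}

\begin{proposition}\label{prop:necessary}
Suppose that the $\Gamma$-invariant vectors of $E$ form a line $\R e$ with $\langle e,e\rangle=1$. Write $\chi=\chi'+\chi''$ according to the splitting $E=e^\perp\oplus\R e$. If $\E_\chi$ has a maximal positive section, then $\chi'\neq0$ and $\chi''\neq0$.
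\end{proposition}

\begin{proof}
Write $h=h'+\tau e$ with $h'\perp e$. The form $d\tau$ is globally defined, and it is continuous on $B$ in the coordinates $(z,t)$. It has no zero, because $e^\perp$ has signature $(2,19)$ and cannot contain a tangent plane. If $\chi''=0$, then $\tau$ is a $C^1$ function on $B$, and $d\tau$ vanishes at its maximum. Thus $\chi''\neq0$.

By \eqref{maximal}, $\tau$ is harmonic. Let $\II$ be the second fundamental form and let $v_i$ be an orthonormal frame. Since the mean curvature vanishes and the normal bundle is negative definite, the Gauss equation gives
\[
\Ric(v,v)=-\sum_i\langle\II(v,v_i),\II(v,v_i)\rangle\geq0,
\]
with equality only if $\II(v,\cdot)=0$. Bochner's formula reads
\[
\tfrac12\Delta_g|\nabla\tau|^2=|\nabla^2\tau|^2+\Ric(\nabla\tau,\nabla\tau).
\]
By Lemma \ref{lem:liouville}, $|\nabla\tau|$ is constant, so $\nabla^2\tau=0$ and $\II(\nabla\tau,\cdot)=0$. It follows that $dh(\nabla\tau)$, which is the tangential part of $e$, is a nonzero flat section of $\E$. It must be a multiple of $e$. Hence $e$ is tangent and $|\nabla\tau|=1$.

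If $\chi'=0$, we can choose the origin so that $h'$ is a section of the linear bundle. Then $\langle h',h'\rangle$ is a bounded function, and
\[
\Delta_g\langle h',h'\rangle=2\sum_i\langle dh'(v_i),dh'(v_i)\rangle=2(3-|\nabla\tau|^2)=4.
\]
This contradicts Lemma \ref{lem:liouville}.
\end{proof}

\section{Application to Quartic Fibrations}\label{S:quartic}

For the standard facts of Hodge theory and Lefschetz theory used in this section we refer to \cite{Vo}.

Let $P=\PP^1\times\PP^3$, and let $V$ be the space of forms $F(z,x)$ of bidegree $(2,4)$. The discriminant of quartic surfaces is an irreducible hypersurface of degree $108$. Its smooth points are the quartics whose only singularity is one node, and its tangent hyperplane at such a point consists of the quartics through the node. Let $U\subset V$ be the set of $F$ for which the discriminant of $F(z,\cdot)$, a binary form of degree $216$, has simple zeros. A general conic meets the discriminant transversally at smooth points. So $U$ is a nonempty Zariski open set, and in particular it is connected.

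For $F\in U$ the threefold $X_F=\{F=0\}$ is smooth. The projection $f:X_F\to\PP^1$ has smooth quartic fibres, except over a set $D_F$ of $216$ points, over each of which it has one nondegenerate critical point. Since $K_P=\mathcal O(-2,-4)$, the Poincar\'e residue of $1/F$ is a nowhere vanishing holomorphic $3$-form $\Omega_F$. It depends holomorphically on $F$, and
\begin{equation}\label{scaling}
\Omega_{F/\lambda}=\lambda\,\Omega_F.
\end{equation}
Let $\E_F$ be the flat bundle $H^2(f^{-1}(z);\R)$ over $\PP^1\setminus D_F$. The hyperplane class $H$ is a flat section with $\langle H,H\rangle=4$. By the Picard--Lefschetz formula, the monodromy around each point of $D_F$ is the reflection in a root.

\subsection{Choosing the link and the bundle}

Fix $F_0\in U$, and write $X$ and $D$ for $X_{F_0}$ and $D_{F_0}$. Set
\begin{equation}\label{data}
B=\PP^1\times\R/\Z,\qquad L=D\times\R/\Z,
\end{equation}
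and let $\E$ be the pullback of $\E_{F_0}$. Then $\Gamma=\Gamma_0\times\Z$, where $\Z$ acts trivially on $E$ and
\[
\Gamma_0=\langle\gamma_1,\dots,\gamma_{216}\mid\gamma_i^2=1,\ \gamma_1\cdots\gamma_{216}=1\rangle,\qquad\rho(\gamma_i)=s_{\delta_i}.
\]

\begin{claim}\label{claim:coh}
The invariant vectors of $E$ form the line $\R H$, and
\[
H^1(B;\E)=A\oplus\R\,[H\,dt],\qquad A=H^1(\Gamma_0;H^\perp),\qquad\dim A=174.
\]
\end{claim}

\begin{proof}
By the Lefschetz hyperplane theorem, $H^2(X;\R)$ is spanned by $H$ and the class of a fibre. By the global invariant cycle theorem, the invariant vectors are the restrictions of these classes, so they form the line $\R H$. Equivalently, the $\delta_i$ span $H^\perp$.

A cocycle on $\Gamma_0\times\Z$ consists of a cocycle $c$ on $\Gamma_0$ and an invariant vector. The relation $\gamma_i^2=1$ says that $c(\gamma_i)=a_i\delta_i$ with $a_i\in\R$. The remaining relation says that
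\[
\sum_i a_i\,s_{\delta_1}\cdots s_{\delta_{i-1}}\delta_i=0.
\]
The vectors in this sum are obtained from the $\delta_i$ by a triangular substitution, so they also span $H^\perp$. The cocycles on $\Gamma_0$ thus have dimension $216-21$, and the coboundaries have dimension $21$.
\end{proof}

We write $\chi=(a,\kappa)$ for the class $a+\kappa[H\,dt]$. The lattice $\Lambda$ gives $A$ a rational structure. We call a vector \emph{irrational} if it is not a real multiple of a rational vector.

Put $X^\circ=f^{-1}(\PP^1\setminus D)$. The base of this fibre bundle has the homotopy type of a graph, and the fibre has no odd cohomology. The Leray spectral sequence therefore gives a map
\[
\iota:H^3(X;\R)\longrightarrow H^3(X^\circ;\R)\cong H^1(\PP^1\setminus D;\E_{F_0}).
\]

\begin{claim}\label{claim:iota}
The map $\iota$ is an isomorphism onto $A$, defined over $\mathbf Q$.
\end{claim}

\begin{proof}
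Up to homotopy, a nodal fibre $X_z$ is a smooth fibre with a $3$-cell attached along a nonzero class, so $H_3(X_z;\R)=0$. By duality $H^3(X,X^\circ;\R)=0$, and $\iota$ is injective. The preimage of a small disc around $z\in D$ retracts onto $X_z$. Hence a class in the image of $\iota$ restricts to zero on each meridian. This means that its cocycle satisfies $c(\gamma_i)\in\R\delta_i$, so the class lies in $A$. Finally, $X$ has Euler characteristic $2\cdot24-216=-168$, with $b_1=0$ and $b_2=2$. Thus $b_3(X)=174=\dim A$. All the maps involved are rational.
\end{proof}

\subsection{The periods define a maximal section}

In a local coordinate $z=x+iy$ on $\PP^1\setminus D_F$, write $\Omega_F=dz\wedge\omega$. Let $p(z)$ be the cohomology class of $\omega$ on the fibre over $z$. It is a holomorphic section of $\E_F\otimes\C$, and
\begin{equation}\label{period}
\langle p,p\rangle=0,\qquad\langle p,\bar p\rangle>0,\qquad\langle p,H\rangle=0.
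\end{equation}
The $1$-form $\alpha_F=p(z)\,dz$ does not depend on the coordinate. The Leray map sends $[\Omega_F]$ to $[\alpha_F]$, after a universal choice of sign. Define
\[
m(F)=\int_{\PP^1}\langle p,\bar p\rangle\,dx\,dy=\frac12\int_{X_F}i\,\Omega_F\wedge\bar\Omega_F.
\]
This is a positive continuous function on $U$.

\begin{proposition}\label{prop:section}
Let $F\in U$ and $\kappa\neq0$. The form $\re\alpha_F+\kappa H\,dt$ on $\PP^1\times\R/\Z$ is the differential of a maximal positive section branched along $D_F\times\R/\Z$. This section is nondegenerate, avoids excess roots, and has volume $|\kappa|\,m(F)$.
\end{proposition}

\begin{proof}
Away from the link, a local primitive $h$ has $h_x=\re p$, $h_y=-\im p$ and $h_t=\kappa H$. By \eqref{period},
\[
g=\tfrac12\langle p,\bar p\rangle(dx^2+dy^2)+4\kappa^2dt^2.
\]
This metric is positive definite and has the stated volume. Since $h_{xx}+h_{yy}=0$ and $h_{tt}=0$, equation \eqref{maximal} holds.

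Now let $z=0$ be a point of $D_F$, with vanishing cycle $\delta$. After the base change $z=w^2$, the family has a small simultaneous resolution \cite{At}. This is a smooth family of K3 surfaces whose central fibre is the minimal resolution of the nodal quartic, with exceptional curve of class $\pm\delta$. The relative form $\omega$ extends to it without zeros. So $p$ extends holomorphically to $w=0$ and still satisfies \eqref{period} there, and $p(-w)=s_\delta p(w)$.

Choose coordinates at the node in which $f=u_1^2+u_2^2+u_3^2$, and write $\Omega_F=\phi(u)\,du_1\wedge du_2\wedge du_3$, where $\phi(0)\neq0$. The vanishing sphere is $wS^2$, so
\[
\langle p(w),\delta\rangle=\pm\frac w2\int_{S^2}\phi(w\xi)\,d\xi=\pm2\pi\phi(0)\,w+O(|w|^3).
\]
Therefore the primitive
\[
h(w,t)=\re\int_0^w2s\,p(s)\,ds+\kappa tH
\]
satisfies \eqref{equivariant}. It satisfies \eqref{branch} with $b=p(0)$, and it is nondegenerate.

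A root orthogonal to a tangent plane is orthogonal to $p$ and to $H$. It has type $(1,1)$ on the corresponding K3 surface, so by Riemann--Roch it is, up to sign, an effective class of degree zero. There is no such class on a smooth quartic. On the resolution of a quartic with one node, such a class is a multiple of the exceptional curve, so the root is $\pm\delta$.
\end{proof}

\subsection{Moving the sections to a fixed bundle}

Let $\tilde U$ be the universal cover of $U$, based at $F_0$. A point $\tilde F\in\tilde U$ is represented by a smooth path $F_s$ from $F_0$ to some $F=F_1$. Parallel transport of $\re[\Omega_F]$ back along the path defines a smooth map
\[
R:\tilde U\longrightarrow H^3(X;\R).
\]
We regard $m$ as a function on $\tilde U$. Let $G\subset Sp(H^3(X;\Z))$ be the monodromy group of the family over $U$. Deck transformations preserve $m$, and they change $R$ by the elements of $G$. Together with \eqref{scaling}, this gives the following rule. For $\tilde F\in\tilde U$, $T\in G$ and $\lambda>0$, there is $\tilde F'\in\tilde U$ with
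\begin{equation}\label{rule}
R(\tilde F')=\lambda\,T\,R(\tilde F),\qquad m(\tilde F')=\lambda^2m(\tilde F).
\end{equation}

\begin{proposition}\label{prop:transport}
Let $\tilde F\in\tilde U$, $\kappa\neq0$ and $\chi=(\iota R(\tilde F),\kappa)$. Then the bundle $\E_\chi$ over the fixed pair \eqref{data} has a maximal positive section of volume $|\kappa|\,m(\tilde F)$, which is nondegenerate and avoids excess roots.
\end{proposition}

\begin{proof}
The $216$ points of $D_{F_s}$ move smoothly and remain distinct. Extend their velocities to a time dependent vector field on $\PP^1$ which is holomorphic near them. Its flow $\psi_s$ takes $D$ to $D_{F_s}$, and is holomorphic near $D$. Thus $\psi_1$ lifts to holomorphic changes of the coordinates $w$, which preserve the conditions of Definition \ref{def:positive}.

The smooth fibres over the points $\psi_s(z)$ form a fibre bundle over $[0,1]\times(\PP^1\setminus D)$. Parallel transport in $s$ identifies $\psi_1^*\E_F$ with $\E_{F_0}$, preserving the lattice, the intersection form and $H$. By Proposition \ref{prop:section},
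\[
\psi_1^*\re\alpha_F+\kappa H\,dt
\]
is then the differential of a section with the stated properties, and it remains to find its class. The union of the $X_{F_s}$ is a fibre bundle over $[0,1]$. It carries a cohomology class which restricts to $\re[\Omega_F]$ at $s=1$ and to $R(\tilde F)$ at $s=0$. Apply the Leray map over $[0,1]\times(\PP^1\setminus D)$ to this class, and restrict to the two ends. By naturality we obtain $[\psi_1^*\re\alpha_F]=\iota R(\tilde F)$.
\end{proof}

\begin{lemma}\label{lem:open}
The map $R$ is open.
\end{lemma}

\begin{proof}
Write $Y=X_F$. We have $H^1(P,T_P)=0$ and $H^2(P,T_P\otimes K_P)=H^{3,2}(P)=0$. Since $\mathcal O(-Y)=K_P$, it follows that $H^1(Y,T_P|_Y)=0$. The normal bundle sequence shows that $H^0(Y,N_Y)\to H^1(Y,T_Y)$ is onto. The map $V\to H^0(Y,N_Y)$ is onto because $H^1(P,\mathcal O)=0$. So the Kodaira--Spencer map of our family is surjective.

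By Griffiths' formula, the derivative of $[\Omega_F]$ lies in $H^{3,0}\oplus H^{2,1}$, and its $(2,1)$ part is the contraction of $\Omega_F$ with the Kodaira--Spencer class. This contraction is an isomorphism $H^1(Y,T_Y)\to H^{2,1}$. Complex rescaling of $F$ supplies the direction $H^{3,0}$. The image of the derivative is thus all of $H^{3,0}\oplus H^{2,1}$, which the real part maps isomorphically onto $H^3(Y;\R)$. Hence $R$ is a submersion.
\end{proof}

\subsection{The monodromy has dense orbits}

For a vector $v$ in a skew-symmetric lattice, write $T_v(x)=x+(x\cdot v)v$. We use the following result of Janssen \cite{Ja}, in the setting in which it is applied in \cite{Be}.

\begin{theorem}[Janssen]\label{th:janssen}
Let $M$ be a unimodular skew-symmetric lattice. Let $\mathcal D\subset M$ generate $M$ and be a single orbit of the group $G_{\mathcal D}$ generated by the $T_v$, $v\in\mathcal D$. Suppose that $\mathcal D$ contains six elements whose intersection diagram is $E_6$. Then $G_{\mathcal D}$ has finite index in $Sp(M)$.
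\end{theorem}

\begin{lemma}\label{lem:index}
The group $G$ has finite index in $Sp(H^3(X;\Z))$.
\end{lemma}

\begin{proof}
The set $U$ is Zariski open in the set of all $F$ with $X_F$ smooth, so its fundamental group maps onto that of the larger set. Thus $G$ is the monodromy group of all smooth members of the very ample system $|\mathcal O(2,4)|$. The lattice $H^3(X;\Z)$ is torsion free by the Lefschetz hyperplane theorem, and unimodular by duality. Let $\mathcal D$ be the set of vanishing cycles, taken with both signs. By Lefschetz theory $G=G_{\mathcal D}$, and $\mathcal D$ is a single orbit up to sign. It generates the lattice because $P$ has no odd cohomology.

To find the diagram $E_6$, consider the linear system spanned by
\[
z_1^2x_0^4+z_0^2(x_0^2x_1^2+x_0x_2^3+x_3^4),\quad z_0^2x_1^4,\quad z_1^2x_1^4,\quad z_0^2x_2^4,\quad z_1^2x_2^4,\quad z_1^2x_3^4.
\]
At a base point $x_1=x_2=0$ and $z_1x_3=0$. The first form then forces $z_1=x_3=0$. So there is just one base point, and by Bertini's theorem a general member is smooth elsewhere. In the chart $z_0=x_0=1$ its equation is $z_1^2+x_1^2+x_2^3+x_3^4$ plus terms of weight greater than $1$, for the weights $(\frac12,\frac12,\frac13,\frac14)$. This is a singularity of type $E_6$. Take a pencil through this member whose axis misses the singular point. A nearby Lefschetz pencil splits the singularity into six nondegenerate critical points, and for a suitable system of paths their vanishing cycles have intersection diagram $E_6$ \cite{AGV}.

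In particular there are $v,v'\in\mathcal D$ with $v\cdot v'=1$. Then $(T_vT_{v'})^3v=-v$, so $\mathcal D$ is a single orbit, and Theorem \ref{th:janssen} applies.
\end{proof}

We may therefore fix $N\geq1$ such that $T^N\in G$ for every $T\in Sp(H^3(X;\Z))$. For the full integral symplectic group, the next lemma is contained in work of Dani and Raghavan \cite{DR}. We give a direct proof for $G$.

\begin{lemma}\label{lem:dense}
The $G$-orbit of an irrational vector is dense in $H^3(X;\R)$.
\end{lemma}

\begin{proof}
Use an integral symplectic basis to write $H^3(X;\R)=\R^n\oplus\R^n$, with $n=87$. For every symmetric integer matrix $S$, the group $G$ contains the maps
\begin{equation}\label{shears}
(\xi,\eta)\mapsto(\xi+NS\eta,\eta),\qquad(\xi,\eta)\mapsto(\xi,\eta+NS\xi).
\end{equation}
For $\eta\neq0$, let $K(\eta)\subset\R^n$ be the closure of the additive group of all the vectors $NS\eta$. Its annihilator consists of the $\mu\in\R^n$ with $\mu\cdot NS\eta\in\Z$ for all $S$. These are exactly the $\mu$ for which the quadratic polynomial $N(\mu\cdot x)(\eta\cdot x)$ has integer coefficients. We draw two conclusions.

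First, if the annihilator is nonzero, then $\eta\cdot x$ divides one of countably many nonzero polynomials. So $K(\eta)=\R^n$ for all $\eta$ outside a countable union $Z$ of lines through the origin.

Second, if the annihilator contains two independent vectors, then $\eta\cdot x$ is a greatest common divisor of two rational polynomials, and $\eta$ is a multiple of a rational vector. So for irrational $\eta$ the annihilator lies in a line, and $K(\eta)$ contains a hyperplane.

Now let $(\xi,\eta)$ be irrational, and let $O$ be the closure of its orbit. Suppose that neither $\xi$ nor $\eta$ is irrational. Then $\xi=\lambda\xi'$ and $\eta=\lambda'\eta'$, where $\xi',\eta'$ are nonzero rational vectors and $\lambda/\lambda'\notin\mathbf Q$. If we choose $S$ with $S\eta'$ independent of $\xi'$, then $\xi+NS\eta$ is irrational. By the symmetry of \eqref{shears}, we may thus assume that $\eta$ is irrational.

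The set $O$ contains $(\xi+K(\eta))\times\{\eta\}$. An affine hyperplane of $\R^n$ is not contained in $Z$, so $O$ contains a point $(\xi_1,\eta)$ with $\xi_1\notin Z$. The second family in \eqref{shears} then shows that $O\supset\{\xi_1\}\times\R^n$. The first family shows that $O\supset\R^n\times\{\eta_1\}$ for every $\eta_1\notin Z$. As $O$ is closed, it is the whole space.
\end{proof}

We can now answer the three questions of the introduction.

\begin{theorem}\label{th:main}
Let $(B,L,\E)$ be as in \eqref{data}, and let $\chi=(a,\kappa)\in A\oplus\R$.
\begin{enumerate}
\item The bundle $\E_\chi$ has a maximal positive section if and only if $a\neq0$ and $\kappa\neq0$.
\item In that case it has a sequence of maximal positive sections whose volumes tend to infinity.
\item If $\kappa\neq0$ and $a$ is irrational, then the volumes of its maximal positive sections are dense in $(0,\infty)$.
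\end{enumerate}
The sections in (2) and (3) can be taken to be nondegenerate and to avoid excess roots.
\end{theorem}

\begin{proof}
The condition in (1) is necessary by Claim \ref{claim:coh} and Proposition \ref{prop:necessary}, applied with $e=H/2$. Its sufficiency follows from (2). Identify $A$ with $H^3(X;\R)$ by Claim \ref{claim:iota}. By Proposition \ref{prop:transport}, it is enough to prove that $m$ is unbounded on $R^{-1}(a)$ when $a\neq0$, and that its values there are dense in $(0,\infty)$ when $a$ is irrational.

Let $a\neq0$. Choose $c>0$ so that the open set $W=\{m>c\}\subset\tilde U$ is nonempty. By Lemma \ref{lem:open}, $R(W)$ is open. It therefore contains a rational vector $v/q$, where $v$ is integral, $q$ is a positive integer and $a\cdot v\neq0$. Let the integer $k$ tend to infinity in absolute value, with the sign of $a\cdot v$, and put $\lambda_k=Nkq\,(a\cdot v)$. Then $\lambda_k\to+\infty$ and
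\[
\lambda_k^{-1}\,T_v^{Nk}a=\lambda_k^{-1}a+v/q\longrightarrow v/q.
\]
For large $|k|$ the left side is $R(\tilde F_k)$ for some $\tilde F_k\in W$. Since $T_v^{-Nk}\in G$, the rule \eqref{rule} gives a point $\tilde F_k'$ with
\[
R(\tilde F_k')=a,\qquad m(\tilde F_k')>c\lambda_k^2.
\]
This proves (2).

Let $a$ be irrational, and let $I\subset(0,\infty)$ be a nonempty open interval. By \eqref{rule}, the function $m$ takes every positive value. So $R(m^{-1}(I))$ is a nonempty open set. By Lemma \ref{lem:dense}, it contains $Ta$ for some $T\in G$. Applying \eqref{rule} with $T^{-1}$ and $\lambda=1$ gives a point of $R^{-1}(a)$ at which $m\in I$. This proves (3).
\end{proof}

The vectors of $A$ which are not irrational lie on countably many lines, so (3) applies to almost every $\chi$. Volume is unchanged by diffeomorphisms of $(B,L)$ and by isometries of the bundle. Using also Proposition \ref{prop:bound}, we obtain:

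\begin{corollary}\label{cor:cal}
Whenever $\E_\chi$ has one maximal positive section, it has infinitely many pairwise inequivalent ones. None of them maximizes volume among the positive sections of $\E_\chi$, and $\E_\chi$ carries no calibration.
\end{corollary}

\begin{remark}
Restricting to one component of the moduli space does not restore uniqueness. The path $F_s$ and the isotopy $\psi_s$ join each of our sections to the section defined by $F_0$ and $\kappa$, through maximal positive sections over the same triple $(B,L,\E)$. Along the way the class $\chi$ varies, and the components of the link braid around one another. We do not claim that two of our solutions can be joined through positive sections while $\chi$ is held fixed, and uniqueness within such a path component remains open.
\end{remark}

\end{document}
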